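# Proof of the biased ladder phase for bosons in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weakly repulsive bosons on a two-leg flux ladder can spontaneously break the symmetry between the legs. This "biased ladder phase" has so far rested on variational states, effective field theory and numerics. We treat the full Bose-Hubbard Hamiltonian and take the thermodynamic limit at fixed nonzero interaction. For every flux $0<\phi<\pi$ and every filling, there are three regimes of the rung hopping $K$ at weak coupling: (1) Below an explicit value $K_1$, the spontaneous imbalance tends to zero with the interaction. (2) Between $K_1$ and a second value $K_2$, the ground states have long-range order, and an arbitrarily small detuning produces a finite imbalance, whose limiting value we determine. (3) Above $K_2$, the imbalance again tends to zero. The proof needs no spectral gap. It shows that a domain wall could be located and removed for less energy than it stores, however long the ladder is.

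*Introduction —* Quantum fluctuations decide which mean-field orders survive in one dimension. They remove the condensate of an interacting Bose gas, but they may spare a broken discrete symmetry. Here we prove that such a symmetry stays broken for bosons on a ladder threaded by a magnetic flux.

The flux ladder has been realized with cold atoms [1], and its Meissner and vortex phases were predicted by Orignac and Giamarchi [2]. Wei and Mueller [3] found a third state, the biased ladder phase (BLP), by minimizing over condensates built from two plane waves. Uchino and Tokuno [4,5] argued for its stability by projecting onto the band minima and bosonizing around the polarized state. Greschner *et al.* [6] found it with the density matrix renormalization group and obtained its boundaries from a low-density theory. It also appears in recent cluster Gutzwiller calculations [7]. To our knowledge, its existence has not been proved for any parameters.

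The difficulty is that an arbitrarily dilute gas of domain walls would destroy the order while barely changing the energy per particle. Quantum Pirogov-Sinai theory [8] excludes such a gas near a gapped classical model, but the ladder has soft phase fluctuations. Yin and Lucas [9] recently proved symmetry breaking in gapless magnets. As they point out, their method needs a commuting parent Hamiltonian and a macroscopic energy barrier, and the ladder has neither.

In this work we prove that the BLP exists throughout its predicted weak-coupling window, at any filling. There are three steps: (1) A short piece of ladder with low energy is polarized. (2) Cutting the ladder gains much less energy than a domain wall costs. (3) A sequence of gentle measurements, each halving the search region, finds a wall at a small total cost. The limiting boundaries and imbalance are those predicted in Refs. [3,4]. What is new is that they are established for the exact ground state.

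*Model —* After a gauge transformation, the Hamiltonian of Ref. [3] with detuning $\Delta$ is

$$
\begin{aligned}
H(\Delta)={}&-J\sum_\ell\big(e^{-i\phi/2}a^\dagger_{\ell+1}a_\ell+e^{i\phi/2}b^\dagger_{\ell+1}b_\ell+{\rm H.c.}\big)-K\sum_\ell\big(a_\ell^\dagger b_\ell+{\rm H.c.}\big)\\
&+\frac g2\sum_\ell\big(a_\ell^{\dagger2}a_\ell^2+b_\ell^{\dagger2}b_\ell^2\big)+\Delta(N_a-N_b),
\end{aligned}\tag{1}
$$

with $J,K,g>0$ and $0<\phi<\pi$. The ladder has $L$ rungs, open ends and $N=N_a+N_b$ particles, and $N/L\to\bar n$. Let $\Theta$ be the exchange of the legs followed by complex conjugation in the occupation basis. It is a symmetry of $H(0)$ and reverses $N_a-N_b$.

The hopping between two pieces with definite particle numbers has zero mean, so the ground-state energy $E_{N,L}(\Delta)$ is subadditive. In the standard way, $E_{N,L}/L$ converges to a function $\epsilon(\bar n,\Delta)$ that is convex in $\bar n$, and $E_{N,L}\ge L\epsilon(N/L,\Delta)$. This function is concave and even in $\Delta$.

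We use two order parameters. Divide the ladder into consecutive segments of $S$ rungs, discarding any remainder, and let $Y_i$ be $N_a-N_b$ in segment $i$. Define

$$
P=\lim_{\Delta\to0^+}\frac{\epsilon(\bar n,0)-\epsilon(\bar n,\Delta)}{\bar n\Delta},\qquad
Q=\inf_S\,\liminf_{L\to\infty}\frac1N\sum_i\langle|Y_i|\rangle ,\tag{2}
$$

where $Q$ is evaluated in any sequence of ground states of $H(0)$. Thus $P$ is the spontaneous imbalance, and $Q>0$ expresses long-range order.

With $s=\sin\frac\phi2$ and $c=\cos\frac\phi2$, let

$$
K_1=2Js^2\sqrt{\frac{2}{3-2s^2}},\qquad K_2=\frac{2Js^2}{c},\qquad
m=\begin{cases}\sqrt{\dfrac{4J^2s^4-c^2K^2}{s^2(K^2+4J^2s^2)}},&K_1<K<K_2,\\[2mm]0,&\text{otherwise.}\end{cases}\tag{3}
$$

**Theorem.** *Fix $\phi$, $K/J$ and $n_0>0$, with $K\ne K_1$. For every $\varepsilon>0$ there is $u_0>0$ such that, whenever $\bar n\ge n_0$ and $0<g\bar n\le u_0J$,*

$$
m-\varepsilon\le Q\le P\le m+\varepsilon.\tag{4}
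$$

This covers both a fixed filling with small $g$ and an arbitrarily large filling with small fixed $g\bar n$. We assume $K<K_2$ until the end of the proof.

*Local energy —* We first split the Hamiltonian into local pieces. Let $n$ be a nominal filling, to be matched to $\bar n$ later, and put $\psi_\ell=(a_\ell,b_\ell)^T/\sqrt n$ and $\rho_\ell=\psi_\ell^\dagger\psi_\ell$. States $\omega$ have finite energy, and they may be mixed and have indefinite particle number. For an operator or column of operators we write $|O|^2=O^\dagger O$. The seminorm $\|O\|=\omega(|O|^2)^{1/2}$ obeys the triangle inequality.

The symbol $o(1)$ refers to an arbitrary sequence of parameters with $gn/J\to0$ and $n$ bounded below. Intervals and states may vary along the sequence, so all such estimates are uniform. Constants $C$ depend only on $\phi$, $K/J$ and the lower bound on $n$.

Define $\eta$ by $\sinh\eta=K/(2Js)$, and let

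$$
t_\ell=Jn\,|A\psi_{\ell+1}-B\psi_\ell|^2,\qquad A=e^{\eta\sigma_y/2}e^{i\phi\sigma_z/4},\quad B=e^{-\eta\sigma_y/2}e^{-i\phi\sigma_z/4}.\tag{5}
$$

One has $A^\dagger B=e^{-i\phi\sigma_z/2}$ and $J(A^\dagger A+B^\dagger B)=2J\cosh\eta-K\sigma_x$. Hence $\sum_\ell t_\ell$ equals the hopping part of Eq. (1) plus $2JN\cosh\eta$, up to one-body terms on the two end rungs. In momentum space it is the matrix

$$
2J\,[\cosh\eta-c\cos k+s\sin k\,\sigma_z-s\sinh\eta\,\sigma_x],
$$

whose determinant is $4J^2(\cos k-c\cosh\eta)^2$. For $K<K_2$ this vanishes at $\pm k_0$, with $0<k_0<\pi/2$. The zero modes are the columns of

$$
f_\ell=\begin{pmatrix}e^{-ik_0\ell}\cos\frac\theta2&e^{ik_0\ell}\sin\frac\theta2\\ e^{-ik_0\ell}\sin\frac\theta2&e^{ik_0\ell}\cos\frac\theta2\end{pmatrix},\qquad \sin\theta=\frac{\tanh\eta}{s},\quad 0<\theta<\frac\pi2.\tag{6}
$$

The condition $K>K_1$ is $\sin^2\theta>2/3$, and then $m=\cos\theta$.

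We have $Af_{\ell+1}=Bf_\ell$, and $f_\ell^\dagger f_\ell$ has eigenvalues $1\pm\sin\theta$. Writing $\psi_\ell=f_\ell\Phi_\ell$ therefore gives

$$
C^{-1}Jn\,|\Phi_{\ell+1}-\Phi_\ell|^2\le t_\ell\le CJn\,|\Phi_{\ell+1}-\Phi_\ell|^2.\tag{7}
$$

For an interval $I$ we set $H_I=T_I+V_I$, where

$$
T_I=\sum_{\ell,\ell+1\in I}t_\ell,\qquad V_I=gn^2\sum_{\ell\in I}v_\ell,\qquad
v_\ell=\frac{|a_\ell^2|^2+|b_\ell^2|^2}{2n^2}-\gamma\rho_\ell+\frac\gamma2,\tag{8}
$$

and $\gamma=\min\{1-\frac12\sin^2\theta,\ \frac12+\frac14\sin^2\theta\}$. Up to end terms,

$$
H_{[1,L]}=H(0)-\mu N+\tfrac12\gamma gn^2L,\qquad \mu=\gamma gn-2J\cosh\eta .
$$

Each $H_I$ is invariant under $\Theta$ and under global phase rotations. Since $v_\ell\ge\frac14\rho_\ell^2-(\gamma+\frac1{2n})\rho_\ell$, there is a constant $C_1$ with

$$
v_\ell+C_1\ge1+\rho_\ell+\rho_\ell^2/8.\tag{9}
$$

Let $v(\zeta)$ be the mean of $v_\ell$ in the coherent state with $\psi_\ell=\zeta\in\mathbb C^2$. Its quartic part is $\frac14[|\zeta|^4+(\zeta^\dagger\sigma_z\zeta)^2]$. For $\zeta=f_\ell z$, with $z=(z_+,z_-)^T$ and $D=|z_+|^2-|z_-|^2$,

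$$
|\zeta|^2=|z|^2+2\sin\theta\,{\rm Re}\big(z_+\bar z_-e^{-2ik_0\ell}\big),\qquad \zeta^\dagger\sigma_z\zeta=D\cos\theta .
$$

Neither $2k_0$ nor $4k_0$ is a multiple of $2\pi$. For bounded $z$, the average of $v(f_\ell z)$ over $w$ consecutive rungs is therefore $U(z)+O(1/w)$, where

$$
U(z)=\frac\gamma2\big(|z|^2-1\big)^2+\frac{|3\sin^2\theta-2|}{8}\times\begin{cases}|z|^4-D^2,&K>K_1,\\ D^2,&K<K_1.\end{cases}\tag{10}
$$

This is the grand-canonical form of the variational energy of Ref. [3]. For $K>K_1$ its zeros form two disjoint circles, with $D=\pm1$. For $K<K_1$ they have $D=0$. In both cases $D\cos\theta=\pm m$ at a zero.

To compare an arbitrary state of a rung with a coherent state, write $\psi_\ell=\zeta+\delta$, $d=\|\delta\|$ and $q^2=\|\delta_a^2\|^2+\|\delta_b^2\|^2$. For each component we expand $|\zeta^2+(2\zeta\delta+\delta^2)|^2$ and use

$$
|\omega(\delta)|\le d,\qquad|\omega(\delta^2)|\le d\sqrt{d^2+1/n},\qquad\big|\,\|2\zeta\delta+\delta^2\|-\|\delta^2\|\,\big|\le2|\zeta|d .
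$$

For $\zeta$ in a fixed bounded set this gives

$$
\tfrac14q^2-C(d+d^2)\le\omega(v_\ell)-v(\zeta)\le q^2+C(d+d^2).\tag{11}
$$

Finally, we introduce the scales

$$
r=\lfloor(J/gn)^{1/6}\rfloor\to\infty,\qquad \xi=r^3,\qquad \mathcal E=gn^2\xi=(1+o(1))\,Jn/\xi.\tag{12}
$$

A *cell* is a group of $\xi$ consecutive rungs, about one healing length. The energy $\mathcal E$ is the scale of a domain wall.

*Density and fluctuations —* In this section we show that a short interval with low energy has imbalance close to $\pm m$. The tool is a coherent-state measurement of a few modes, related to the $c$-number substitution of Ref. [10].

Take a block $b$ of $w\ge3$ rungs. Let $h_\ell\ge0$ be a tent function that vanishes on the end rungs of $b$ and has $\sum h_\ell=1$. Then $h_\ell\le C/w$ and $|h_{\ell+1}-h_\ell|\le C/w^2$. The components of

$$
Z=\Big(\sum_\ell h_\ell f_\ell^\dagger f_\ell\Big)^{-1}\sum_\ell h_\ell f_\ell^\dagger f_\ell\,\Phi_\ell\tag{13}
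$$

are annihilation operators for the two modes spanned by the columns of $h_\ell f_\ell$. We measure these modes by projecting onto their coherent states. An outcome $z\in\mathbb C^2$ leaves a state $\omega_z$ in which $\|Z-z\|=0$. We write $\mathbb E$ for the mean over outcomes, and $\bar\omega=\mathbb E\,\omega_z$.

Equation (13) is an average of the $\Phi_\ell$ with matrix weights that sum to one and have bounded total norm. The triangle inequality and Eq. (7) thus give, in the state $\omega_z$,

$$
\|\Phi_\ell-z\|^2\le C\tau\quad(\ell\in b),\qquad \tau=\frac{w\,\omega_z(T_b)}{Jn}.\tag{14}
$$

It follows that for every outcome

$$
\frac1w\sum_{\ell\in b}\omega_z(v_\ell)\ge\min\{U(z),1\}-C\big(\sqrt\tau+\tau+1/w\big).\tag{15}
$$

When $|z|$ is below a large constant, this is Eq. (11) with $\zeta=f_\ell z$. For larger $|z|$, Eq. (9) gives $\omega_z(v_\ell)\ge1$ if $d\le1$, and $\omega_z(v_\ell)\ge1-C_1$ always. Hence $\omega_z(v_\ell)\ge1-C_1d$, and Eq. (15) holds again.

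The measurement costs little energy. The state $\bar\omega$ equals $\omega$ displaced by centered Gaussian noise with one quantum per measured mode, since both operations turn normally ordered moments into antinormally ordered ones. A normalized measured mode has weight at most $C/w$ per rung. By Eq. (7) its kinetic energy is at most $CJ/w^2$. Using Eq. (9), we obtain

$$
\bar\omega(T_b)\le\omega(T_b)+\frac{CJ}{w^2},\qquad \bar\omega(v_\ell)\le\omega(v_\ell)+\frac Cw\big[\omega(v_\ell)+C_1\big].\tag{16}
$$

The mean energy of bonds leaving the block is unchanged.

We first take $w=r^2$. Average Eq. (15), and use $U\ge0$, $\sqrt\tau\le1/r+r\tau$ and $gnw^2r/J\le1/r$. With Eq. (16) this yields $V_b\ge-(C/r)(T_b+gn^2w)$. Summing over blocks, we find for any interval $I$ of $R$ cells and large $r$ that

$$
H_I\ge\tfrac12T_I-C_0R\,\mathcal E/r.\tag{17}
$$

Now let $M_j=\xi^{-1}\sum_{\ell\in j}\psi_\ell^\dagger\sigma_z\psi_\ell$ be the imbalance of cell $j$. These operators are diagonal in the occupation basis, so we may define

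$$
G_I=\min_\pm\frac1R\sum_{j\in I}|M_j\mp m| .
$$

We claim that

$$
R\le\sqrt r,\quad\omega(H_I)\le o(\mathcal E)\quad\Longrightarrow\quad\omega(G_I)=o(1),\quad\omega(N_I)=(1+o(1))\,nR\xi,\tag{18}
$$

where $N_I$ is the number of particles in $I$.

To prove this, measure each cell as a block with $w=\xi$. Call the outcomes $z_j$ and the resulting state $\omega_z$. Put $x=\omega_z(H_I)/\mathcal E+C_0R/r$. Equation (17) gives $x\ge\omega_z(T_I)/2\mathcal E\ge0$. Applied on the two sides of cell $j$, it also gives $x\ge\omega_z(V_j)/\mathcal E$. Equation (16) gives $\mathbb Ex=o(1)$. From Eqs. (7), (14) and (15), we have for all $j$ at once

$$
\min\{U(z_j),1\}\le C(\sqrt x+x+1/\xi),\qquad|z_{j+1}-z_j|^2\le Cx .
$$

Let $z_j^*$ be a zero of $U$ nearest to $z_j$. Then $\max_j|z_j-z_j^*|\to0$ in probability. Because neighboring outcomes are close, all the $z_j^*$ share one value of $D$ with probability $1-o(1)$.

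For $\ell$ in cell $j$, define $\delta_\ell$, $d_\ell$ and $q_\ell$ in the state $\omega_z$, relative to $\zeta_\ell=f_\ell z_j^*$. An overline denotes the average over rungs of $I$. By Eq. (14), $\max_\ell d_\ell\to0$ in probability. By Eq. (9), $d_\ell^4\le C[\omega_z(v_\ell)+C_1]$, so $\mathbb E\,\overline{d^4}$ is bounded. These two facts imply $\mathbb E\,\overline{d^2}=o(1)$. The lower bound in Eq. (11) then controls $q$, and we obtain

$$
\mathbb E\,\overline{d^2+q^2}=o(1),\qquad\mathbb E\,\omega_z(T_I)=o(\mathcal E).\tag{19}
$$

Next expand

$$
M_j-D(z_j^*)\cos\theta=W+W^\dagger+\frac1\xi\sum_{\ell\in j}\delta_\ell^\dagger\sigma_z\delta_\ell,\qquad W=\frac1\xi\sum_{\ell\in j}\zeta_\ell^\dagger\sigma_z\delta_\ell .
$$

Here $\|W\|\le C\xi^{-1}\sum_{\ell\in j} d_\ell$ and $\|W^\dagger\|^2\le\|W\|^2+C/(n\xi)$. For each component, $\|\delta^\dagger\delta\|^2\le q^2+d^2/n$. Equation (19) and the common value of $D$ therefore give $\bar\omega(G_I)=o(1)$. Since $|z_j^*|=1$, Eq. (19) also gives $\bar\omega(N_I)=(1+o(1))nR\xi$.

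It remains to remove the noise, which is a displacement by a vector $y$ with $\mathbb E|y|^2=2R$. First, $\bar\omega(N_I)=\omega(N_I)+2R$. Second, adding a particle changes $G_I$ by at most $1/(nR\xi)$. The commutator of $G_I$ with the generator of the displacement thus has mean at most $2|y|\langle N_I\rangle^{1/2}/(nR\xi)$ in modulus. Along the displacement, $\langle N_I\rangle^{1/2}\le\omega(N_I)^{1/2}+|y|$. Integrating gives $|\bar\omega(G_I)-\omega(G_I)|\le C(n\xi)^{-1/2}$, which proves Eq. (18).

*Cutting the ladder —* Let $E(R)$ be the lowest eigenvalue of $H_I$ on $R$ cells, over all particle numbers, with $E(0)=0$. Since $t_\ell\ge0$, it is superadditive, so $e=\lim E(R)/R=\sup E(R)/R$ exists. A coherent trial state $f_\ell z$ with $U(z)=0$ shows that $e\le0$.

In this section and the next we take $K_1<K<K_2$. We show that

$$
\kappa\equiv\sup_R\,[eR-E(R)]=o(\mathcal E).\tag{20}
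$$

It suffices to consider those $R$ at which $eR-E(R)$ is at least as large as at every smaller $R$. The cases $R\le1$ follow from Eq. (17). For $R\ge2$ the choice of $R$ gives $E(R)-E(R-2)\le2e\le0$. A ground state $\omega$ on $R$ cells therefore satisfies

$$
\omega(H_{\rm first})+\omega(H_{\rm last})\le E(R)-E(R-2)\le0,
$$

where the subscripts denote the two end cells. By Eq. (17), each term on the left is $o(\mathcal E)$. We measure both end cells, and Eq. (19) applies to each.

We then damp the fluctuations near the ends, in the manner of Fock-space localization [11]. On each rung of an end cell, displace $\psi_\ell$ by $-\zeta_\ell$, mix it with vacuum on a beam splitter of transmission amplitude $\lambda_\ell$, and displace it back. In normally ordered expectations this replaces $\delta_\ell$ by $\lambda_\ell\delta_\ell$. We let $\lambda_\ell$ rise linearly from $0$ on the outer rung of the cell to $1$ on its inner rung.

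Since $A\zeta_{\ell+1}=B\zeta_\ell$, the operator inside $t_\ell$ becomes

$$
\lambda_\ell(A\psi_{\ell+1}-B\psi_\ell)+(\lambda_{\ell+1}-\lambda_\ell)A\delta_{\ell+1}.
$$

Also $v(\zeta_\ell)=0$ on both circles of zeros. By the upper bound in Eq. (11), the new energy of an end cell is at most

$$
2\omega_z(T_{\rm cell})+\frac{CJn}{\xi}\,\overline{d^2}+C\mathcal E\,\overline{q^2+d+d^2}.
$$

Its mean is $o(\mathcal E)$ by Eq. (19). All other terms of $H_I$ act on untouched rungs and keep their means. Some outcome thus yields a state of energy at most $E(R)+o(\mathcal E)$ whose two outer rungs are exactly coherent. On each of them, $\psi$ is a phase times one column of $f_0$.

Phase rotations and $\Theta$ preserve $H_I$ and act transitively on these amplitudes. We place $k$ independent copies of this state side by side. We transform each in turn so that its first rung continues the plane wave on the last rung of its predecessor. Every connecting bond then has zero energy, so $E(kR)\le k[E(R)+o(\mathcal E)]$. Letting $k\to\infty$ proves Eq. (20).

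For an interval $\Lambda$ of $R_\Lambda$ cells, define the excess energy $X=(H_\Lambda-eR_\Lambda+2\kappa)/\mathcal E\ge0$. Let $I\subset\Lambda$ be an interval of $R$ cells. We drop the two bonds leaving $I$, and use Eq. (20) and $e\le0$ on either side. Together with Eq. (9), this gives the operator inequalities

$$
H_I\le\mathcal EX,\qquad N_I\le n\xi\,(X+C_1R).\tag{21}
$$

*Stability against domain walls —* We now extend the polarization to all lengths. Let $R_0$ be the largest power of two not exceeding $\sqrt r$. Let $R_\Lambda\ge R_0$ be any power of two, and let $M_\Lambda$ be the average of $M_j$ over $\Lambda$. We claim that

$$
\omega(H_\Lambda)\le eR_\Lambda+o(\mathcal E)\quad\Longrightarrow\quad\omega(|M_\Lambda|)\ge m-o(1),\tag{22}
$$

with no upper limit on $R_\Lambda$.

We use the IMS localization formula [12] in the occupation basis. Let $\chi_i$ be real diagonal operators with $\sum_i\chi_i^2=1$. The matrix element of $\sum_i\chi_iH_\Lambda\chi_i-H_\Lambda$ between two configurations is that of $H_\Lambda$ times $-\frac12\sum_i(\chi_i-\chi_i')^2$, where $\chi_i$ and $\chi_i'$ are the values on the two configurations. Only single hops contribute, and their coefficients are at most $CJ$. If $\sum_i(\chi_i-\chi_i')^2\le\alpha^2$ for every hop, the Cauchy-Schwarz inequality gives

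$$
\sum_i\chi_iH_\Lambda\chi_i\le H_\Lambda+CJ\alpha^2N'.\tag{23}
$$

Here $N'$ counts the particles on or next to the rungs on which the $\chi_i$ depend.

Let $\hat M_j$ be $M_j$ clipped to $[-m,m]$, let $\hat M_I$ be its average over $I$, and put $F_I=m-|\hat M_I|$. Then $0\le F_I\le G_I$. Consider a window $I'$ of $2R$ cells and its $R+1$ subwindows $I$ of $R$ consecutive cells. In every configuration,

$$
\max_IF_I\ge F_{I'}-1/R .
$$

Indeed, if the two halves of $I'$ do not have opposite signs, one of them has $F_I\ge F_{I'}$. Otherwise $\hat M_I$ changes sign as $I$ slides across. Its steps are at most $2m/R$, so some $|\hat M_I|\le m/R$.

We select a subwindow with the operators

$$
\chi_I=\Big(e^{\beta F_I}\Big/\sum_{\tilde I}e^{\beta F_{\tilde I}}\Big)^{1/2},\qquad\beta=R^{1/4}.
$$

A distribution on $R+1$ points has entropy at most $\ln(R+1)$, so

$$
\sum_I\chi_I^2F_I\ge F_{I'}-\frac1R-\frac{\ln(R+1)}{R^{1/4}}.\tag{24}
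$$

One hop changes each $F_I$ by at most $2/(n\xi R)$, and hence each $\ln\chi_I$ by at most $2\beta/(n\xi R)$. Equation (23) thus holds with $\alpha=C\beta/(n\xi R)$. By Eq. (21), $N'\le Cn\xi R(1+X)$. The error term is therefore at most $C\mathcal E\beta^2(1+X)/(n^2R)$, and

$$
\sum_I\chi_I(1+X)\chi_I\le\big(1+CR^{-1/2}\big)(1+X).\tag{25}
$$

Now start from the window $\Lambda$. Choose a subwindow $I$ with probability $\omega(\chi_I^2)$, apply $\chi_I$ to the state, and normalize. Repeat inside $I$ until the window has $R_0$ cells. The errors in Eqs. (24) and (25) are summable over $R=R_0,2R_0,4R_0,\dots$, and their sums vanish as $R_0\to\infty$. This is why the length of $\Lambda$ drops out. Averaged over all choices, the final window $I$ and state $\omega'$ satisfy

$$
\mathbb E\,\omega'(F_I)\ge\omega(F_\Lambda)-o(1),\qquad\mathbb E\,\omega'(X)=o(1).
$$

By Eq. (21), $\mathbb E\,\omega'(H_I)\le o(\mathcal E)$. Translate the reduced states on the final windows to a common interval and mix them with their probabilities. Equation (18) applies to this mixture and gives $\mathbb E\,\omega'(F_I)=o(1)$. Hence $\omega(|\hat M_\Lambda|)\ge m-o(1)$.

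Finally, $\sum_jH_j\le H_\Lambda$, so the reduced state of $\omega$ averaged over single cells has energy at most $o(\mathcal E)$. Since $|M_j-\hat M_j|\le G_j$, Eq. (18) gives $\omega(|M_\Lambda-\hat M_\Lambda|)=o(1)$. This proves Eq. (22).

*Phase diagram —* We now return to a fixed particle number and prove Eq. (4). The limit $L\to\infty$ is taken first, and constants in $O(\cdot)$ may here depend on all parameters of the model. In all ground states below, the repulsion ensures $\sum_\ell\langle\rho_\ell^2\rangle=O(L)$. Any $k$ rungs therefore hold $O(\sqrt{kL})$ particles on average.

We first match $n$ to $\bar n$. Given $n$, let $n'$ minimize $\epsilon(n',0)-\mu n'$. The end terms of $H_{[1,L]}$ are $O(\sqrt L)$, and $E_{N,L}\ge L\epsilon(N/L,0)$, so

$$
e/\xi=\epsilon(n',0)-\mu n'+\tfrac12\gamma gn^2 .
$$

Take ground states at filling $n'$, tile the ladder with intervals $\Lambda$, and average the reduced states over the tiles. Because $t_\ell\ge0$ and $v_\ell$ is bounded below, the averaged state obeys

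$$
\omega(H_\Lambda)\le eR_\Lambda+\mathcal E/r\quad\text{for all large }L.\tag{26}
$$

With $R_\Lambda=1$, Eq. (18) gives $n'/n\to1$. Apply this to $n=\bar n/2$ and $n=2\bar n$. By convexity, $\bar n$ is itself a minimizer for some $n$ between these values. We adopt that $n$. Then Eq. (26) holds at filling $\bar n$, and $\bar n/n\to1$.

The lower bound on $Q$ is trivial unless $K_1<K<K_2$. In that range, Eqs. (22) and (26) give it for segments of $R_\Lambda\xi$ rungs, uniformly in $R_\Lambda$. For any other $S$, the triangle inequality bounds the sum of $|N_a-N_b|$ over tiles by $\sum_i|Y_i|$ plus the number of particles within $S$ rungs of a tile boundary. That number has mean $O(L\sqrt{S/R_\Lambda})$. Letting $R_\Lambda\to\infty$ gives $Q\ge m-o(1)$.

The inequality $Q\le P$ is of the type proved by Griffiths and by Koma and Tasaki [13]. The following argument holds for all $K$. On one segment take $\chi_+=\cos\vartheta$ and $\chi_-=\sin\vartheta$. Here $\vartheta$ falls linearly from $\pi/2$ at $Y=-\sqrt S$ to $0$ at $Y=\sqrt S$, and is constant outside this range. Let $H^{\rm seg}$ be $H(0)$ on the segment, and let $\Delta>0$. We have $H^{\rm seg}\mp\Delta Y\ge S\epsilon(N_{\rm seg}/S,\Delta)$. Equation (23) also holds for $H^{\rm seg}$, with $\alpha^2=C/S$, so

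$$
H^{\rm seg}\ge S\,\epsilon(N_{\rm seg}/S,\Delta)+\Delta\big(|Y|-2\sqrt S\big)-CJN_{\rm seg}/S .
$$

We sum over segments in a ground state of $H(0)$. The bonds between segments contribute $O(L/\sqrt S)$. Jensen's inequality then gives

$$
\epsilon(\bar n,0)\ge\epsilon(\bar n,\Delta)+\Delta\bar nQ-O(S^{-1/2}).
$$

Letting $S\to\infty$ proves $Q\le P$.

For the upper bound, concavity and the variational principle show that for every $\Delta>0$

$$
P\le\frac{\epsilon(\bar n,0)-\epsilon(\bar n,\Delta)}{\bar n\Delta}\le\liminf_{L\to\infty}\frac{\langle N_b-N_a\rangle_\Delta}{N},\tag{27}
$$

where the expectation is in a ground state of $H(\Delta)$. In this state $\langle H(0)\rangle$ exceeds its minimum by at most $2\Delta N$. If we choose $\Delta=\mathcal E/(r\bar n\xi)$, its reduced state averaged over cells has energy at most $o(\mathcal E)$. Since $|M_j|\le m+G_j$, Eq. (18) gives $P\le m+o(1)$.

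It remains to treat $K\ge K_2$. The lower band then has a single minimum, at $k=0$, where the eigenvector is nondegenerate and has $\langle\sigma_z\rangle=0$ [3]. The band bottom $E_b(\Delta)$ thus satisfies $[E_b(0)-E_b(\Delta)]/\Delta\to0$ as $\Delta\to0$. A trial condensate gives $\epsilon(\bar n,0)\le\bar n[E_b(0)+g\bar n/4]$, while $\epsilon(\bar n,\Delta)\ge\bar nE_b(\Delta)$. We insert these in Eq. (27), and let $g\bar n\to0$ and then $\Delta\to0$. This shows $P\to0$ and completes the proof of the theorem. ∎

*Experimental signatures —* Wei and Mueller proposed detecting the BLP through its response to a detuning [3]. Equations (4) and (27) show that this signature survives quantum fluctuations. For $K_1<K<K_2$ and weak coupling, every $\Delta\ne0$ produces a fractional imbalance of at least $m-\varepsilon$ in the infinite ladder. The quantity $Q$ offers a test with no detuning, since $|Y_i|$ can be read from site-resolved images and does not cancel between ladders of opposite polarization.

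At the flux $\phi=\pi/2$ used in Ref. [1], the window is $J<K<\sqrt2J$, and $m^2=(2J^2-K^2)/(2J^2+K^2)$. For every flux, the limiting imbalance jumps from $0$ to $1/\sqrt3$ at $K_1$ and vanishes continuously at $K_2$.

Equation (22) also sets the energy scale that protects the order. At weak coupling, lowering $\langle|M_\Lambda|\rangle$ by a fixed amount below $m$ costs at least a constant times $\mathcal E\simeq\bar n\sqrt{Jg\bar n}$, however long $\Lambda$ is.

*Conclusions —* We have proved that the Bose-Hubbard flux ladder has a biased ground state at every filling, for all $K_1<K<K_2$ and sufficiently weak repulsion. We have also determined the weak-coupling limit of the order parameter for every $K\ne K_1$. The threshold $u_0$ is not explicit, so the theorem does not locate the phase boundaries at a given interaction strength. Outside the window it shows that the imbalance vanishes as $g\bar n\to0$, and leaves open whether it is exactly zero at finite $g$.
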